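\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bN}{\overline{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[An explicit bound on Bourgain's constant]{An explicit bound on Bourgain's constant\\ beyond $1-e^{-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $n-b_n$ be the supremum of the upper Hausdorff dimensions of harmonic measures in $\RR^n$. Colbrook and Sadeghi (2026) proved that $b_n>1-e^{-2}=0.86466\ldots$, and that their inequalities cannot give a better constant as $n\to\infty$. Badger and Jain (2026) obtained an unspecified uniform improvement by compactness. We prove that $b_n\geq 0.865$ for all $n\geq 3$. The main new tool is a first variation inequality on the level sets of the Green function.
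\end{abstract}

\maketitle

\section{Introduction}

How large a set is needed to carry the exit distribution of Brownian motion from a domain in $\RR^n$? \emph{Bourgain's constant} $b_n$ is defined by requiring that $n-b_n$ be the supremum, over all domains, of the upper Hausdorff dimension of harmonic measure. In the plane, $b_2=1$ \cite{JW}. For $n\geq3$, we have $0<b_n<1$ \cite{Bou,Wol,LVV}, and no value is known. Badger and Genschaw \cite{BG} proved $b_n\geq c\,n^{-2n(n-1)}/\ln n$, which was improved in \cite{ABG}.

Two recent papers removed the dependence on $n$. Colbrook and Sadeghi \cite{CS} showed that $b_n>1-e^{-2}$. Independently, Badger and Jain \cite{BJ} showed that $b_n>1-e^{-2}+\delta_0$ for an absolute constant $\delta_0>0$, to which their compactness argument assigns no value. We give a direct proof of a uniform improvement, with $\delta_0>3\times10^{-4}$.

\begin{theorem}\label{main}
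For all $n\geq3$, we have $b_n\geq0.865$. In other words, harmonic measure on any domain in $\RR^n$ is carried by a set of Hausdorff dimension at most $n-1+0.135$.
\end{theorem}

For every $n\geq14$, this is better than the explicit bounds in \cite{CS,BJ}. In low dimensions those papers give more; for instance, $b_3>45/49$ \cite{CS}.

Let $v$ be the Green function with pole at infinity. As in \cite{CS,BJ}, the task is to bound the mean of $X$, the normalized second derivative of $v$ in the direction of $\nabla v$. The inequalities that produce $e^{-2}$ are saturated by a distribution of $X$ on the two points $0$ and $1$, so additional information is needed. We supply it in two steps. First, we add explicit remainder terms to the known inequality. They show that if the dimension is close to $n-1+e^{-2}$, then at most points the gradient lines bend little and $v$ grows at most quadratically. Second, we apply the divergence theorem to a vector field built from the maximum of $v$ over balls. This bounds the mean of $X$ by terms that the remainders control.

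In \S\ref{sec:flux}, we pass from dimension to the mean of $X$. The two steps are carried out in \S\ref{sec:balls} and \S\ref{sec:variation}, and combined in \S\ref{sec:proof}. What remains open is discussed in \S\ref{sec:coda}. The appendix checks four numerical inequalities.

\section{Equilibrium potentials and flux averages}\label{sec:flux}

We use one result from the recent literature. Write $\mu_K$ for the equilibrium probability measure of a compact nonpolar set $K$.

\begin{theorem}[{\cite[Theorem 1.3]{CS}}]\label{reduction}
Consider the nonpolar attractors $K\subset\RR^n$ of finitely many contracting homotheties $T_i$ such that, for some ball $U$, we have $K\subset\frac12U$ and the sets $T_i(2\overline U)$ are disjoint subsets of $U$. Then $n-b_n$ is the supremum of $\dim\mu_K$ over those $K$ for which $\mu_K$ is exact dimensional.
\end{theorem}

Fix such a set $K$ and write $\dim\mu_K=n-2+\alpha$. \emph{We assume that $\alpha\geq1.135$ and seek a contradiction.} Constants $C$ may depend on $n$ and $K$.

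Let $1-v$ be the equilibrium potential of $K$ and let $\delta(x)=\dist(x,K)$. By self-similarity, $K$ satisfies the capacity density condition, which has the following standard consequences (see \cite{Anc}). The subharmonic function $v$ is continuous and $v\leq C\delta^{a}$ for some $a>0$. If $R\delta(x)\leq1$, Brownian motion from $x$ leaves the ball of radius $R\delta(x)$ about $x$ before hitting $K$ with probability at most $CR^{-a}$. Finally, Hardy's inequality $\int u^2/\delta^2\leq C\int|\nabla u|^2$ holds for functions vanishing on $K$ and outside a fixed ball.

Put $g=|\nabla v|$. At points of $\RR^n\setminus K$ where $g>0$, let $\nu=\nabla v/g$ and $\ell=v/g$, let $P$ be the orthogonal projection onto $\nu^\perp$, and define
\[
X=\frac{\ell}{g}\,\nu\cdot D^2v\,\nu,\qquad B=\frac{\ell}{g}PD^2v\,\nu,\qquad A=\frac{\ell}{g}PD^2v\,P,\qquad z=\max\{-X,0\}.
\]
Since $v$ is harmonic off $K$,
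\begin{equation}\label{calculus}
\ell\dv\nu=\tr A=-X,\qquad \ell\,\partial_\nu\nu=B,\qquad \nabla\ell=(1-X)\nu-B.
\end{equation}
With $\Xi=\ell^2/\delta^2$, interior estimates give $1+|X|+|B|+|A|\leq C\Xi$.

Let $d\m=g^2v^{-1}\,dx$. By the coarea formula, $\m$ is a constant multiple of $\int_0^1\omega_t\,dt/t$, where $\omega_t$ is the probability measure proportional to $g\,dS$ on $\{v=t\}$. Choose $t_1<1$ with $g>0$ on $\{v\geq t_1\}$. Fix a smooth function $0\leq\vartheta_0\leq1$ that equals $1$ on $[0,t_1]$ and vanishes near $1$. For small $\tau>0$, set
\[
\vartheta(t)=t^\tau\vartheta_0(t),\qquad \E F=\frac1{Z}\int F\,\vartheta(v)\,d\m,\qquad Z=\int\vartheta(v)\,d\m\asymp\frac1\tau .
\]
The symbol $o(1)$ refers to $\tau\to0$. Hardy's inequality, applied to a cutoff of $v^{(1+\tau)/2}$, gives $\E\,\Xi\leq C$.

Suppose that $V$ is a locally bounded vector field on $\RR^n\setminus K$, that $\dv V\geq Fg^2/v$ in distributions on $\{g>0\}$, and that $(|F|+|V|/g)v^\tau$ is $\m$-integrable on bounded sets. Then
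\begin{equation}\label{parts}
\int F\,\vartheta(v)\,d\m\leq-\int v\vartheta'(v)\,\frac{V\cdot\nu}{g}\,d\m .
\end{equation}
Indeed, the critical set of $v$ has dimension at most $n-2$, so it is removable for bounded fields. The error from cutting off on $\{t<v<2t\}$ tends to zero with $t$ by integrability.

The next lemma is a version of \cite[(4.2)]{CS} and \cite[(1.2)]{BJ}.

\begin{lemma}\label{mean}
We have $\E X\geq1-1/\alpha-o(1)$. In particular, $\E X>0.1189$ for small $\tau$.
\end{lemma}

\begin{proof}
Let $\alpha'<\alpha$. The mean of $v$ over the sphere of radius $r$ about $\xi\in K$ is a constant times $\int_0^r\mu_K(\{|\cdot-\xi|<\rho\})\rho^{1-n}d\rho$. By exact dimensionality and subharmonicity, $v(x)\leq C_\xi|x-\xi|^{\alpha'}$ for $\mu_K$-a.e.\ $\xi$.

Start Brownian motion at a point $x$ with law $\omega_t$. Its hitting point $\xi$ on $K$ has law $(1-t)\mu_K$. With probability close to $1$ when $R$ is large and $t$ is small, we have $C_\xi\leq R$ and $|x-\xi|\leq R\delta(x)$, whence $t\leq R(R\delta(x))^{\alpha'}$. In any case $t\leq C\delta(x)^a$. Since $g\leq nv/\delta$, it follows that
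\[
-\int\log g\,d\omega_t\geq(1-1/\alpha)\log(1/t)-o(\log(1/t))\quad\text{as }t\to0.
\]
Apply \eqref{parts} to $V=-(\log g)\nabla v$, whose divergence is $-Xg^2/v$. We obtain $\E X\geq-\tau\,\E\log g-o(1)$, and the lemma follows because $\tau\,\E\log(1/v)\to1$.
\end{proof}

\section{Estimates from expanding balls}\label{sec:balls}

Let $M(x,r)=\max_{|y-x|\leq r}v(y)$. Where $g(x)>0$, let $\kappa(x)$ and $\lambda(x)$ be the least positive numbers such that
\begin{align}
v(x+\ell h)&\leq v(x)\max\{1,|\nu+\kappa h|^2\}&&\text{for all }h\in\RR^n,\label{barrier}\\
M(x,\sigma\ell)&\leq v(x)(1+\lambda\sigma)^2&&\text{for all }\sigma>0.\label{growth}
\end{align}
The right side of \eqref{barrier} is nondecreasing in $\kappa$. By Taylor's theorem and $v\leq1$,
\[
\tfrac12\leq\lambda\leq\kappa\leq C\,\Xi\,v^{-1/2}.
\]
The function $\Phi(N)=e^{-2}+(1-N)e^{-N}$ is convex and decreasing on $[0,2]$, with $\Phi(2)=0$. Define the remainder terms
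\[
\Psi(\lambda)=\lambda^2\int_{1/\lambda}^2\Phi,\qquad S_1=\kappa\,\Phi(1/\kappa)\,e^{-z/\kappa},\qquad S_2=\frac{c_\kappa|B|^2}{D+1.24|B|}.
\]
Here $D=2\max\{1,\kappa\}+z$, and $c_\kappa=1.06$ if $\kappa\leq0.6$, while $c_\kappa=0.87$ otherwise. Also let $H=50X(X-1)/(50-X)$ if $X\leq1$, and $H=0$ otherwise.

\begin{theorem}\label{remainders}
For small $\tau$,
\[
\E[\Psi(\lambda)+S_1+S_2]\leq2.96\times10^{-4},\qquad \E H\leq0.0247,\qquad \E X\leq0.1193 .
\]
\end{theorem}

\noindent\emph{Remark.} The contact calculation that follows is a variant of those in \cite[\S5]{CS} and \cite[\S6]{BJ}, which are related to the sliding paraboloids of \cite{Sav}. Our additions are the quadratic tail in \eqref{barrier} and the explicit remainders.

Set
\[
\bM(x,r)=\sup_{t\geq1}\frac{M(x,tr)}{t^2},\qquad Q=\frac{\bM}{r^2},\qquad \bN=r\,\partial_r\log\bM\in[0,2].
\]
Locally, $M$ and $\bM$ are suprema of uniformly smooth functions of $(x,r)$, so they are semiconvex. For a.e.\ $(x,r)$, the maximum $M(x,r)$ is attained at a unique point $y=x+r\mathsf e$, where $\mathsf e=\nu(y)$. Moreover, $\nabla M=g(y)\mathsf e$ and $\partial_rM=g(y)$, which is locally bounded away from zero by Hopf's lemma. Rotating $\mathsf e$ with velocity $\eta/r$ shows that a.e., as quadratic forms,
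\begin{equation}\label{second}
D^2_{x,r}M[(\xi,t)]\geq D^2v(y)[\xi+t\mathsf e+\eta]-\frac{g(y)}r|\eta|^2\qquad(\xi\in\RR^n,\ t\in\RR,\ \eta\perp\mathsf e).
\end{equation}

Put $N^*=1/\kappa$. By \eqref{barrier}, $I-NA$ is positive definite for $0\leq N<N^*$. For such $N$, define
\[
J=\det(I-NA),\quad R=(I-NA)^{-1},\quad Y=X+NB\cdot RB,\quad \gamma=B\cdot RB+\tr(A^2R).
\]
Then $J\leq e^{NX}$, and the derivative of $J$ in $N$ is $J'=J(Y-N\gamma)$. If $\zeta\geq0$ and $N\zeta\leq w$ on $[0,N^*]$, integrating $(\zeta J)'$ gives
\begin{equation}\label{multiplier}
\kappa\,(Jw)(N^*)+\int_0^{N^*}J\gamma w\geq\zeta(0)+\int_0^{N^*}J\,[\zeta'+X\zeta+\gamma(w-N\zeta)].
\end{equation}

Up to a null set, $\{\bN<2\}$ consists of the points $(x,r)=(y-N\ell\nu,N\ell)$ with $0<N<N^*$, where $\ell,\nu,N^*$ are evaluated at $y$. At such a point, $\bM=M=v(y)$ and $\bN=N$. By the area formula, on this set
\begin{equation}\label{area}
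Q\,dx=JN^{-2}\,d\m(y)\ \text{ for fixed }r,\qquad Q\,dx\,\frac{dr}r=JN^{-3}\,dN\,d\m(y).
\end{equation}
Take $(\xi,t)=(0,1)$ in \eqref{second} and optimize in $\eta$. Together with semiconvexity, this shows that for a.e.\ $x$, as measures in $r$,
\begin{equation}\label{jumps}
d\bN=\mathbf 1_{\{\bN<2\}}\,N(1-N+NY)\,\frac{dr}r+dj_x,\qquad j_x\geq0.
\end{equation}
At an atom of $j_x$, functions of $\bN$ are averaged over the jump.

We use the two weights
\[
f_0(N)=e^{-2}+e^{-N},\qquad f_1(N)=f_0(N)+10^{-9}-0.6e^{-50N},\qquad w_i=(Nf_i)'.
\]
Note that $w_0=\Phi$. Splitting $[0,2]$ at $0.02$, $0.2$ and $1$, and using $w_1\geq\Phi+10^{-9}-0.6e^{-50N}$, one checks that
\begin{equation}\label{w1}
w_1(N)\geq1.2\,te^{-t}\qquad\text{whenever }0\leq N\leq 2\text{ and }t\geq50N.
\end{equation}

\begin{lemma}\label{contact}
For $(f,w)=(f_i,w_i)$, let
\[
\Lambda_i=-f'(0)+\kappa\,(Jw)(N^*)+\int_0^{N^*}J(\gamma w-f'-f''),\qquad
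\mathcal J_i=\frac1Z\iint\vartheta(\bM)\,Q\,w(\bN)\,dj_x\,dx .
\]
Then $\E\Lambda_i+\mathcal J_i\leq f(0)\,\E[1-X]+C\tau\,\E\log(2\kappa)+o(1)$, and $\E\log(2\kappa)<\infty$.
\end{lemma}

\begin{proof}
The last assertion follows from $\kappa\leq C\Xi v^{-1/2}$. For fixed $x$, the function $\vartheta(\bM)\,Q\,\bN f(\bN)$ vanishes for large $r$. We integrate its derivative over $r>r_0$ and over $x$, using \eqref{area}, \eqref{jumps} and the identity
\[
JN^{-3}\big[(N-2)Nf+wN(1-N+NY)\big]=(Jw/N)'+J(\gamma w-f'-f'').
\]
The set $\{\bN=2\}$ contributes nonnegative terms, except where $\vartheta'(\bM)<0$. There $\bM\geq t_1$ and $\partial_r\bM\leq C$, so $r\geq1/C$ and the contribution is $O(1)$. With $N_0=r_0/\ell$, we find for a.e.\ $r_0$ that
\[
\int_{\{N_0<N^*\}}\bigg[\vartheta(v)\Lambda(N_0)+v\vartheta'(v)\int_{N_0}^{N^*}\frac{Jf}{N}\,dN\bigg]d\m+Z\mathcal J_i\leq C,
\]
where $\Lambda(N_0)=-(Jf')(N_0)+\kappa(Jw)(N^*)+\int_{N_0}^{N^*}J(\gamma w-f'-f'')$.

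We have $\Lambda(N_0)\geq-C$. This is clear if $i=0$ or $X\leq1$. Otherwise, use \eqref{multiplier} on $[N_0,N^*]$ with $\zeta=30e^{-50N}$. Thus Fatou's lemma applies to the first term as $r_0\to0$.

For $N\leq1/(C\Xi)$, we have $|Jf-f(0)|\leq CN\Xi$. So the inner integral, taken to be zero if $N_0\geq N^*$, is at least $f(0)\log(\ell/r_0)-C\log(2\kappa)-C\Xi$. On the part of the support of $\vartheta(v)$ where $v\geq t_1$, it equals $f(0)\log(\ell/r_0)+O(1)$. Finally, \eqref{parts} applied to $\pm\log(\ell/r_0)\nabla v$ gives
\[
\int v\vartheta'(v)\log(\ell/r_0)\,d\m=-\int(1-X)\,\vartheta(v)\,d\m.\qedhere
\]
\end{proof}

\begin{lemma}\label{rise}
Let $S_0=\kappa\,\Phi(N^*)\int_0^{N^*}JY_+$. Then $\E\Psi(\lambda)\leq\E S_0+\mathcal J_0+o(1)$.
\end{lemma}

\begin{proof}
Fix $x$ with $\lambda(x)>1/2$. The quantity
\[
L=\frac{\lambda g}{\sqrt v}(x)=\sup_{r>0}\frac{\sqrt{M(x,r)}-\sqrt{v(x)}}r
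\]
is attained at some $r_1>0$, where $\partial_r\sqrt M=L$. Put $\rho=\bN\sqrt Q/L$. Then $\rho(0+)=1/\lambda$. On $(0,r_1]$ we have $Q\geq L^2$, so $\rho\geq\bN$. Also $\rho(r_1+)\geq2$. Indeed, either $\bN=2$ near $r_1$, or else $\bM=M$ at $r_1$ and the right derivative of $\bM$ is at least that of $M$.

Suppose that $r<r_1$ and $\bN<2$, with contact point $y$. By \eqref{barrier} at $y$,
\[
L(r_1-r)\leq\sqrt{M(x,r_1)}-\sqrt{v(y)}\leq\frac{\sqrt{v(y)}}{N^*(y)\ell(y)}(r_1-r),
\]
which says that $\rho\geq N^*(y)$. By \eqref{jumps},
\[
d\rho=\mathbf 1_{\{\bN<2\}}\,\rho N(Y-\tfrac12)\,\frac{dr}r+\frac{\sqrt Q}L\,dj_x .
\]
Extend $\Phi$ by zero beyond $2$. Since $\Phi$ is nonincreasing,
\[
\Psi(\lambda)\frac{g^2}v=L^2\int_{(0,r_1]}\Phi(\rho)\,d\rho\leq\int_0^{r_1}\mathbf 1_{\{\bN<2\}}\frac{\Phi(N^*)}{N^*}Y_+N^3Q\,\frac{dr}r+\int_{(0,r_1]}Q\,\Phi(\bN)\,dj_x .
\]
Only radii with $\bM=M$ contribute on the right. If $M(x,r_1)\leq t_1$, then $\vartheta(v(x))\leq\vartheta(\bM)$ at those radii, and we integrate in $x$ using \eqref{area}. If $M(x,r_1)>t_1$, then $L\leq C$, and these points contribute $O(1/Z)$.
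\end{proof}

\begin{proof}[Proof of Theorem \ref{remainders}]
We have $f_0'+f_0''=0$ and $J(N^*)=1+\int_0^{N^*}J(Y-N\gamma)$. Hence, with $\varphi(N)=\Phi(N)-\kappa N\Phi(N^*)$,
\[
\Lambda_0=1+S_0+\kappa\,\Phi(N^*)\Big(1-\int_0^{N^*}JY_-\Big)+\int_0^{N^*}J\gamma\varphi .
\]
Since $JY_-\leq ze^{-Nz}$, the third term is at least $S_1$.

We claim that the last term is at least $S_2$. Diagonalizing $A$ and minimizing over each eigenvalue gives
\[
\gamma\geq\frac2{N^2}\sum_k\Big(\sqrt{1+N^2B_k^2}-1\Big)\geq|B|^2e^{-N|B|/2}.
\]
Let $\Omega(N)=\int_N^{N^*}\varphi$ and $k=2\max\{1,\kappa\}$. Since $\varphi$ is convex and $\varphi(N^*)=0$, we have $2\kappa\Omega\leq\varphi$. Also $2\Omega\leq\varphi$, because $\varphi/\Phi$ decreases and $2\int_N^2\Phi\leq\Phi(N)$. (The latter reads $(3-t)e^t\geq3+2t$ for $t=2-N\in[0,2]$.) Thus $k\Omega\leq\varphi$. Take
\[
\zeta=\frac{|B|^2}{D+1.24|B|}\,k\,\Omega(N)\,e^{-N|B|/2}
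\]
and $w=\varphi$ in \eqref{multiplier}. Since $\frac12+\frac2e<1.24$, we have $N\zeta\leq\varphi$ and the integrand on the right is nonnegative. The claim follows from
\[
k\,\Omega(0)=\max\{1,N^*\}\big(e^{-2}+(1+N^*)e^{-N^*}\big)\geq c_\kappa .
\]

Therefore $\Lambda_0\geq1+S_0+S_1+S_2$. As $\kappa\leq1+z+e^3S_1$, the error term in Lemma \ref{contact} can be absorbed, and $\E\kappa\leq C$. Lemmas \ref{mean}, \ref{contact} and \ref{rise} now give
\[
0\leq\E[\Psi(\lambda)+S_1+S_2]\leq(1+e^{-2})\,\E[1-X]-1+o(1)\leq\frac{1+e^{-2}}{1.135}-1+o(1).
\]
The last constant is $2.954\ldots\times10^{-4}$. This proves the first and third estimates.

For the second, note that $-f_1'(0)=-29$ and $-f_1'-f_1''=1470e^{-50N}$. Use \eqref{multiplier} with
\[
\zeta=\frac{1470}{50-X}\,e^{-50N}\ \text{ if }X\leq1,\qquad \zeta=0.6(49+X)\,e^{-\max\{50,X\}N}\ \text{ if }X>1 .
\]
In both cases $N\zeta\leq w_1$ by \eqref{w1}, and $\zeta'+X\zeta+1470e^{-50N}\geq0$. Hence $\Lambda_1\geq\zeta(0)-29=0.4+0.6X+0.012H$. By Lemma \ref{contact},
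\[
0.012\,\E H\leq(1+e^{-2}+10^{-9})\,\E[1-X]-1+o(1)\leq2.96\times10^{-4}.\qedhere
\]
\end{proof}

\section{Bounding the mean of $X$ from above}\label{sec:variation}

From now on $\nu,\ell,P,X,B$ are evaluated at the center $x$ of the ball. Write
\[
\sigma=\frac r\ell,\qquad \phi=\frac{M}{v(x)},\qquad \bar\phi=\frac{\bM}{v(x)},\qquad c=\mathsf e\cdot\nu,\qquad s=\sqrt{1-c^2}.
\]
By \eqref{growth}, $\phi\leq\bar\phi\leq(1+\lambda\sigma)^2$. The next lemma is a coupling estimate of the kind used in two-point maximum principles; see, for example, \cite{Wei}.

\begin{lemma}\label{coupling}
Let $q=\partial_rM$. In distributions on $\{g>0\}\times(0,\infty)$,
\[
\Delta M+\sigma\big[\tr(PD_x^2M)+\partial_r(qc^2)\big]\geq-\frac qr\,\frac{\sigma^2s^4}{(1+\sqrt{1+\sigma})^2}.
\]
\end{lemma}

\begin{proof}
Note that $qc^2=q-|P\nabla M|^2/q$. For a smooth function $M$ with $q>0$ and an orthonormal basis $\xi_1,\dots,\xi_{n-1}$ of $\nu^\perp$,
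\[
\tr(PD_x^2M)+\partial_r\Big(q-\frac{|P\nabla M|^2}q\Big)=\partial_r^2M+\sum_kD^2_{x,r}M\Big[\Big(\xi_k,-\frac{\xi_k\cdot\nabla M}q\Big)\Big].
\]
Apply this identity to mollifications of $M$. By semiconvexity and Fatou's lemma, it suffices to prove the resulting inequality a.e.\ for the pointwise Hessian.

Choose $\xi_2,\dots,\xi_{n-1}$ orthogonal to $\mathsf e$. Complete $\mathsf e,\xi_2,\dots,\xi_{n-1}$ to an orthonormal basis by a vector $\mathsf f$ with $\xi_1-(\xi_1\cdot\mathsf e)\mathsf e=|c|\mathsf f$. Put $t^2=(1+\sigma)/(1+\sigma c^2)$. Use \eqref{second} with $\eta=(t-1)\mathsf f$ for the direction $(\mathsf f,0)$ in $\Delta M$, with $\eta=(t-1)|c|\mathsf f$ for the term $k=1$, and with $\eta=0$ in all other terms. The terms involving $D^2v(y)$ add up to $(1+\sigma)\Delta v(y)=0$. What remains is
\[
-\frac qr(t-1)^2(1+\sigma c^2)=-\frac qr\,\frac{\sigma^2s^4}{(\sqrt{1+\sigma}+\sqrt{1+\sigma c^2})^2}.\qedhere
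\]
\end{proof}

Let $\chi$ equal $1$ on $[0,36]$, vanish on $[48,\infty)$, and be linear in between. Put $\mathcal C(\lambda)=(12\lambda^2+99\lambda)e^{-5/\lambda}$.

\begin{theorem}\label{variation}
We have $\E X\leq\E\,\mathcal E+o(1)$, where
\[
\mathcal E=\int_0^\infty\chi(\bar\phi)\,e^{-\sigma}\Big[c^2-c+\frac{s^4}{(1+\sqrt{1+\sigma})^2}+(1+\sigma)s|B|\Big]\,d\phi(\sigma)+\mathcal C(\lambda).
\]
\end{theorem}

\noindent\emph{Remark.} The bracket does not involve $X$, $A$ or $n$, and it vanishes when $\mathsf e=\nu$.

\begin{proof}
Define
\[
V_r=e^{-\sigma}(\nabla M+\sigma P\nabla M),\qquad V=\int_0^\infty\big(\chi(\bar\phi)V_r-e^{-\sigma}\nabla v\big)\frac{dr}r .
\]
We compute in units where $v=g=1$ at the point under consideration, so that $r=\sigma$ and $q\,d\sigma=d\phi$. By \eqref{calculus}, $\nabla\sigma=\sigma((X-1)\nu+B)$ and
\[
\dv(P\nabla M)=\tr(PD_x^2M)+Xqc-qB\cdot\mathsf e.
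\]
The terms containing $X$ cancel in the divergence of $V_r$:
\[
\dv V_r=e^{-\sigma}\big[\Delta M+\sigma\tr(PD_x^2M)+\sigma qc-\sigma(1+\sigma)\,qB\cdot\mathsf e\big].
\]
Also $\dv(e^{-\sigma}\nabla v)=\sigma e^{-\sigma}(1-X)$, whose integral against $dr/r$ is $1-X$. Insert Lemma \ref{coupling} and integrate $\partial_r(qc^2)$ by parts. The boundary term at $r=0$ equals $1$. Hence
\[
\dv V\geq X-(\mathcal E-\mathcal C(\lambda))+\int_0^\infty e^{-\sigma}\Big[c^2\,\partial_r\chi(\bar\phi)+\nabla\chi(\bar\phi)\cdot\Big(\frac{\mathsf e}\sigma+P\mathsf e\Big)\Big]d\phi .
\]

Both $|\nabla\log\bM|$ and $\partial_r\log\bM$ are at most $2/r$, and $2s+2c^2-c\leq3.5$. So the last integrand is at least $-\bar\phi|\chi'(\bar\phi)|k(\sigma)$, where $k(\sigma)=e^{-\sigma}(2/\sigma^2+3.5/\sigma)$. On the support of $\chi'(\bar\phi)$, we have $\sigma\geq5/\lambda$ and $\phi\leq48$. The function $\min\{49,(1+\lambda\sigma)^2\}k(\sigma)$ decreases. Thus the integral is at least $-\frac{47}{12}\cdot36\,k(5/\lambda)\geq-\mathcal C(\lambda)$. In the original units, $\dv V\geq(X-\mathcal E)g^2/v$ on $\{g>0\}$.

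For $\sigma\leq\sigma_1=\min\{\frac12\Xi^{-1/2},1/\lambda\}$, we have $\chi(\bar\phi)=1$ and $|\nabla M-\nabla v|\leq C\sigma\Xi g$. For $\sigma\geq\sigma_1$, we use $\int\chi(\bar\phi)\,d\phi\leq41$. This gives $|V|\leq Cg(\sqrt\Xi+\lambda)$, which is locally bounded off $K$. Moreover, $|\mathcal E|\leq C(\Xi+\lambda^2)$, and $\E\lambda^2\leq C$ by Theorem \ref{remainders}. Now \eqref{parts} yields $\E[X-\mathcal E]\leq C\tau$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We bound $\mathcal E$ by the quantities in Theorem \ref{remainders}. Use $u=\phi-1$ as the variable of integration, and let $\sigma(u)$ be the corresponding radius. The set $\{v>t_1/4\}$ contributes $o(1)$ to $\E\,\mathcal E$, so we restrict attention to $\{v\leq t_1/4\}$. On this set, define
\[
W=\frac1{10}\int_0^{9/4}\log_+\frac{\sigma(u)}u\,du .
\]

\begin{lemma}\label{lines}
We have $\E[W\mathbf 1_{\{v\leq t_1/4\}}]\leq0.159\,\E z$.
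\end{lemma}

\begin{proof}
As in \cite{BC,BJ}, we follow Green lines. The flow $x_t$ of $\ell\nu$ satisfies $v(x_t)=e^tv(x)$, and it preserves $\m$ because $\dv\nabla v=0$. The weight $\vartheta(v)$ increases along the flow while $v\leq t_1$. So $Z_u=\int_0^{\log(1+u)}z(x_t)\,dt$ has mean at most $\log(1+u)\,\E z$ for $u\leq 9/4$.

Since $\frac d{dt}\log\ell(x_t)=1-X(x_t)$, a.e.\ trajectory avoids the critical set and reaches the level $(1+u)v(x)$ within length $ue^{Z_u}\ell(x)$. Hence $\log_+(\sigma(u)/u)\leq Z_u$. Finally, $\int_0^{9/4}\log(1+u)\,du<1.59$.
\end{proof}

Put $m(\sigma)=\frac1{16}+(1+\sqrt{1+\sigma})^{-2}\leq\frac5{16}$ and
\[
\Theta=c^2-c+m(\sigma)s^2,\qquad \mathcal A=\int e^{-\sigma}\Theta_+\,du,\qquad \Gamma(\lambda)=\min\{4\lambda+6\lambda^2,41\}.
\]
By \eqref{growth}, $\int\chi(\bar\phi)(1+\sigma)e^{-\sigma}d\phi\leq\Gamma$. Replacing $(1+\sigma)^2e^{-\sigma}$ by $4/e$ on $[0,1]$, we likewise get $\int(1+\sigma)^2e^{-\sigma}d\phi\leq(28\lambda+60\lambda^2)/e$. Since $(1+\sigma)s|B|\leq\frac1{16}s^2+4(1+\sigma)^2|B|^2$,
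\begin{equation}\label{split}
\mathcal E\leq\mathcal A+\mathcal B+\mathcal C(\lambda),\qquad \mathcal B=\min\Big\{\Gamma|B|,\ \frac4e(28\lambda+60\lambda^2)|B|^2\Big\}.
\end{equation}
The definition of $S_2$ gives $|B|\leq(DS_2/c_\kappa)^{1/2}+1.24S_2/c_\kappa$, and therefore
\begin{equation}\label{linear}
\mathcal B\leq175S_2+\frac{\Gamma^2D}{700c_\kappa-5\Gamma}.
\end{equation}

\begin{lemma}\label{angles}
Let $d=\kappa-\frac12$. Then $\mathcal A\leq4\lambda+4\lambda^2$ and $\mathcal A\leq W+\mathcal A_0(\kappa)$, where
\[
\mathcal A_0(\kappa)=\begin{cases}(0.45\log2\kappa-0.0075)_++(0.33+0.77d)\,\kappa(2\kappa+3)\,e^{-1.5/\kappa},&\kappa\leq0.7,\\ 4.2\,\kappa^2e^{-1/\kappa},&\kappa>0.7.\end{cases}
\]
\end{lemma}

\begin{proof}
The first bound follows from $\Theta\leq2$ and \eqref{growth}. For the second, \eqref{barrier} gives $u\leq2\kappa\sigma c+\kappa^2\sigma^2$. With $p=u/(4\kappa^2\sigma)$, it follows that
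\begin{equation}\label{cone}
\sigma+2c/\kappa\geq4p\qquad\text{and}\qquad\kappa\sigma+c\geq\sqrt u .
\end{equation}
Also $\Theta\leq\Theta_0=\frac5{16}(1-c)(1-2.2c)$.

Suppose $\kappa>0.7$. The maximum of $e^{(1+c)/0.7}\Theta_0$ on $[-1,1]$ is $2.07\ldots$, attained near $c=-0.72$. By \eqref{cone}, $e^{-\sigma}\Theta\leq2.1\,e^{-(1+\sqrt u)/\kappa}$, and we integrate in $u$.

Suppose $\kappa\leq0.7$ and $u\geq9/4$. If $c\geq0$, then $e^{c/\kappa}\Theta\leq\frac5{16}$. If $c<0$, then $\sigma\geq15/7$ and $m\leq0.193$. In either case,
\[
e^{c/\kappa}\Theta\leq\max_{t\geq0}e^{-t}(0.193+\kappa t+0.807\kappa^2t^2)\leq0.33+0.77d,
\]
since the maximum is convex in $\kappa$ and equals $0.329\ldots$ at $\kappa=0.5$ and $0.483\ldots$ at $\kappa=0.7$. Multiplying by $e^{-\sqrt u/\kappa}$ and integrating over $u\geq9/4$ gives the second term of $\mathcal A_0$.

Finally, suppose $\kappa\leq0.7$ and $u\leq9/4$. If $p>0.87$, then $\sigma\leq2.25/0.87$ and
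\[
c\geq0.87-\sigma/4\geq m/(1-m).
\]
The last inequality holds at both ends of the range of $\sigma$, and hence throughout by convexity. In this case $\Theta\leq0$. If $p\leq0.87$, then $0.3\log(1/p)-e^{-4p}\geq0.01$, as one checks at $p=0.87$ and at the local minimum $p=0.122\ldots$. Second order Taylor bounds give $\Theta_0\leq\frac13e^{-2c/\kappa}$. Thus, by \eqref{cone},
\[
e^{-\sigma}\Theta\leq\tfrac13e^{-4p}\leq\tfrac1{10}\log(\sigma/u)+\tfrac15\log2\kappa-\tfrac1{300}.
\]
Integrating over $u\leq9/4$ gives at most $W$ plus the first term of $\mathcal A_0$.
\end{proof}

Set $\Sigma(0)=0$ and $\Sigma(z)=0.0082-0.079z+9.8z^2/(50+z)$ for $z>0$.

\begin{lemma}\label{pointwise}
We have $\mathcal E\leq0.0395+W+\Sigma(z)+175\,(\Psi(\lambda)+S_1+S_2)$.
\end{lemma}

\begin{proof}
We use the inequalities \eqref{A1}--\eqref{A4} of the appendix.

\smallskip
\emph{Alternative 1. Suppose that $\kappa\leq0.6$.} The sum of $\mathcal C(\kappa)$ and the second term of $\mathcal A_0$ is convex on $[0.5,0.6]$, with endpoint values less than $0.0353$ and $0.0996$. Hence
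\[
\mathcal A_0(\kappa)+\mathcal C(\lambda)-0.0395\leq\max\{0.65d-0.0042,\ 1.55d-0.0117\}\leq0.144 .
\]
From $\Phi(2-t)\geq e^{-2}(t^2/2+t^3/3)$, we get $S_1\geq\frac12d^2e^{-2z}$. So $0.65d\leq175S_1+0.0013e^{2z}$ and $1.55d\leq175S_1+0.007e^{2z}$. It follows that
\[
\mathcal A_0(\kappa)+\mathcal C(\lambda)\leq0.0395+175S_1+\min\{0.144,\ (0.007e^{2z}-0.0117)_+\}.
\]
Next, $\mathcal B\leq\min\{4.56|B|,56.6|B|^2\}\leq56.6\,(2.1+z)S_2/1.06$, which is at most $175S_2$ if $z\leq1.15$. For $z>1.15$, \eqref{linear} gives $\mathcal B\leq175S_2+0.03(2+z)$. Now apply \eqref{split} and \eqref{A1}.

\smallskip
\emph{Alternative 2. Suppose that $\kappa>0.6$.} Let $t(\lambda)=\Gamma^2/(608-5\Gamma)\leq4.2$. By \eqref{linear}, $\mathcal B\leq175S_2+tD$. A convex combination of \eqref{A2} and \eqref{A3} gives
\[
\min\{\mathcal A_0,8\}+tD\leq175S_1+\Sigma(z)+0.034+21(t-0.04)_+ .
\]
By Lemma \ref{angles}, $\mathcal A\leq W+\min\{\mathcal A_0,8\}+(4\lambda+4\lambda^2-8)_+$. Now apply \eqref{split} and \eqref{A4}.
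\end{proof}

To finish, observe that
\[
0.159z+\Sigma(z)\leq\tfrac15(H+0.6X+0.041).
\]
This is an equality for $X<0$. For $X\geq0$ the right side is nonnegative, since $H\geq0.98X^2-X$ on $[0,1]$. Combining Theorems \ref{remainders} and \ref{variation} with Lemmas \ref{lines} and \ref{pointwise}, we obtain
\[
\E X\leq0.0395+\frac{0.0247+0.6\cdot0.1193+0.041}5+175\cdot2.96\times10^{-4}+o(1)<0.1188
\]
for small $\tau$. This contradicts Lemma \ref{mean}. Hence $\alpha<1.135$ for every set $K$ in Theorem \ref{reduction}, and $b_n\geq0.865$. \qed

\section{Coda}\label{sec:coda}

The result one would most like is the value of $b_n$, or of $\lim_nb_n$, and we do not obtain it. The gain over $1-e^{-2}$ is small, and there is no reason to think that $0.865$ is sharp. The proof discards the negative term $c^2-c$ in Theorem \ref{variation}, except where it absorbs other terms, and it uses Theorem \ref{remainders} with the large weight $175$. That weight is needed largely because $S_1$ and $S_2$ weaken when $X$ is negative. Better control of $B$ and of the angle between $\mathsf e$ and $\nu$ at such points would improve the constant.

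\appendix
\section{Four numerical inequalities}

\emph{First inequality.} For $z\geq0$,
\begin{equation}\label{A1}
\min\{0.144,\ (0.007e^{2z}-0.0117)_+\}+0.03(2+z)\mathbf 1_{\{z>1.15\}}\leq\Sigma(z).
\end{equation}
The quadratic $(50+z)\Sigma(z)$ has negative discriminant, so $\Sigma\geq0$. On $(0,1.15]$, the function $\Sigma+0.0117-0.007e^{2z}$ is convex, and its minimum, near $z=0.26$, exceeds $0.0007$. As $z\downarrow1.15$, the two sides of \eqref{A1} tend to $0.152\ldots$ and $0.170\ldots$. Beyond that point, the left side has slope at most $0.35$ and the right side has slope at least $0.35$.

\smallskip
\emph{Second inequality.} For $\kappa\geq\frac12$ and $z\geq0$,
\begin{equation}\label{A2}
175S_1+\Sigma(z)\geq4.2D-79 .
\end{equation}
Minimizing in $z$ gives $\Sigma\geq4.2z-31$ and $\Sigma\geq6.2z-79$. The first bound suffices when $\kappa\leq2$. When $\kappa\geq2$, add the second to $175S_1\geq76\kappa e^{-z/\kappa}\geq8.4\kappa-2z$.

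\smallskip
\emph{Third inequality.} For $\kappa\geq0.6$ and $z\geq0$,
\begin{equation}\label{A3}
175S_1+\Sigma(z)\geq\min\{\mathcal A_0(\kappa),8\}+0.04D-0.034 .
\end{equation}
For $\kappa\geq11$, this follows from \eqref{A2}. For smaller $\kappa$, we must show that $T\geq G$, where
\begin{align*}
T(\kappa)&=\inf_{z\geq0}\big[175\kappa\Phi(1/\kappa)e^{-z/\kappa}+\Sigma(z)-0.04z\big],\\
G(\kappa)&=\min\{\mathcal A_0(\kappa),8\}+0.08\max\{1,\kappa\}-0.034 .
\end{align*}
Both functions are nondecreasing. The expression defining $T$ is convex in $z>0$, with minimizer $z_*$. In the following table, each value of $T$ exceeds the next value of $G$.

\begin{center}\footnotesize
\begin{tabular}{ccccccccccccc}
\toprule
$\kappa$&0.6&0.63&0.7&0.75&0.83&0.95&1.1&1.25&1.4&1.55&1.72&11\\
\midrule
$z_*\approx$&1.06&1.26&1.69&1.96&2.37&2.93&3.59&4.22&4.83&5.42&6.08&\\
$T\geq$&0.26&0.38&0.70&0.95&1.39&2.13&3.20&4.40&5.74&7.19&8.98&\\
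$G\leq$&&0.25&0.37&0.67&0.92&1.37&2.11&3.02&4.11&5.39&7.06&8.85\\
\bottomrule
\end{tabular}
\end{center}

\smallskip
\emph{Fourth inequality.} For $\lambda\geq\frac12$,
\begin{equation}\label{A4}
\mathcal C(\lambda)+21(t(\lambda)-0.04)_++(4\lambda+4\lambda^2-8)_+\leq0.0055+175\,\Psi(\lambda),
\end{equation}
where explicitly $\Psi(\lambda)=4e^{-2}\lambda^2-\lambda(e^{-2}+e^{-1/\lambda})$. For $\lambda\geq3$, the left side is at most $36\lambda^2$ and the right side is at least $45\lambda^2$. On $[\frac12,3]$, both sides increase. So it suffices to compare the right side at each point of a grid with the left side at the next point. Steps of $0.01$ on $[\frac12,1]$ and $0.05$ on $[1,3]$ work. The tightest comparison, in ratio, is on $[0.68,0.69]$, where the left side is at most $0.356$ and the right side is at least $0.360$.

\begin{thebibliography}{ABG}

\bibitem[ABG]{ABG} M. Albert, M. Badger, and A. Genschaw, \emph{One-ring Bourgain alternative and a 5-decimal bound on the dimension of harmonic measure}, arXiv:2610.28037 (2026).

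\bibitem[Anc]{Anc} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\RR^n$}, J. London Math. Soc. \textbf{34} (1986), 274--290.

\bibitem[BG]{BG} M. Badger and A. Genschaw, \emph{Lower bounds on Bourgain's constant for harmonic measure}, Canad. J. Math. \textbf{76} (2024); arXiv:2205.15101.

\bibitem[BJ]{BJ} M. Badger and R. Jain, \emph{Universal dimension drop for harmonic measure}, arXiv:2612.15393 (2026).

\bibitem[Bou]{Bou} J. Bourgain, \emph{On the Hausdorff dimension of harmonic measure in higher dimension}, Invent. Math. \textbf{87} (1987), 477--483.

\bibitem[BC]{BC} M. Brelot and G. Choquet, \emph{Espaces et lignes de Green}, Ann. Inst. Fourier \textbf{3} (1951), 199--263.

\bibitem[CS]{CS} M. J. Colbrook and S. Sadeghi, \emph{A dimension-independent gap for harmonic measure}, arXiv:2612.11001 (2026).

\bibitem[JW]{JW} P. W. Jones and T. H. Wolff, \emph{Hausdorff dimension of harmonic measures in the plane}, Acta Math. \textbf{161} (1988), 131--144.

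\bibitem[LVV]{LVV} J. L. Lewis, G. C. Verchota, and A. L. Vogel, \emph{Wolff snowflakes}, Pacific J. Math. \textbf{218} (2005), 139--166.

\bibitem[Sav]{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem[Wei]{Wei} B. Weinkove, \emph{Convexity of level sets and a two-point function}, arXiv:1701.05820 (2017).

\bibitem[Wol]{Wol} T. H. Wolff, \emph{Counterexamples with harmonic gradients in $\RR^3$}, Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995, 321--384.

\end{thebibliography}
\end{document}
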